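# On the order of invariant multilinear differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_\lambda$ be the space of $\lambda$-densities on the line. We prove that every $m$-linear differential operator $F_{\lambda_1}\otimes\dots\otimes F_{\lambda_m}\to F_\mu$ commuting with all vector fields has order at most $\lceil 3m^2/4\rceil$, whatever the complex weights. The best previous bound was $m^2-m+1$. There are operators of order $m(m+1)/2$, so this closes about half of the gap. The exact maximum is not determined here.

We also show that invariant operators of order $d$ correspond to cones of degree $d$ containing all lattice points of a simplex with edge $d-1$. Grozman's exceptional operator corresponds to the three medians of a triangle.

*Keywords:* Lie algebra of vector fields, invariant operators, singular vectors.

*MSC:* 53A55, 17B66.

## Introduction

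### 1. Invariant operators and their order

For $\lambda\in\mathbb C$, let $F_\lambda$ be the space of densities $g(x)\,(dx)^\lambda$. The vector field $f(x)\partial$ acts on it by
$$L_fg=fg'+\lambda f'g .$$
The functions may be smooth or polynomial. An *$m$-linear differential operator* $B:F_{\lambda_1}\otimes\dots\otimes F_{\lambda_m}\to F_\mu$ is a finite sum
$$B(g_1,\dots,g_m)=\sum_a c_a(x)\,g_1^{(a_1)}\cdots g_m^{(a_m)} .$$
Its *order* is the largest $|a|=a_1+\dots+a_m$ with $c_a\ne0$. It is *invariant* if
$$L_fB(g_1,\dots,g_m)=\sum_iB(g_1,\dots,L_fg_i,\dots,g_m)\qquad\text{for all }f.$$

The problem of describing invariant operators goes back to Veblen; see Kirillov's survey [K]. For a given order, it is a finite system of equations on the coefficients and the weights. The first question is therefore which orders can occur. Let $N(m)$ denote the largest order of a nonzero invariant $m$-linear operator on the line, over all choices of weights.

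### 2. Related results

The only unary invariant operator of positive order on the line is the differential of a function, so $N(1)=1$. Grozman [G] classified the bilinear operators in every dimension. In particular, $N(2)=3$. Feigin and Fuchs [FF] classified the skew-symmetric operators on the line for all $m$, and Bouarroudj [B] treated the ternary ones.

For general $m$, Feigin, Kanel-Belov and Khoroshkin [FKK] proved finiteness theorems which imply that the order is bounded once the input weights are fixed. Chen, Su, Wu and Xiao [CSWX, Theorem 3.4 and Corollary 3.6] obtained the uniform bound
$$N(m)\le m^2-m+1 .$$
When all input weights are $0$ or $1$, the number of operators of each order is known. It follows from Dotsenko's solution of the rational hit problem [D]; see [CSWX, Example 3.7].

### 3. Methods

As in Rudakov's work [R] and in [G], an invariant operator is replaced by a singular vector. Here this is a functional on a polynomial ring.

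We simplify the functional by multiplying by linear forms and restricting to hyperplanes. This technique is due to [FKK] and was made quantitative in [CSWX]. The two relations of §4 are versions of identities in [CSWX, Lemma 3.2 and the proof of Theorem 3.4]. The second relation has coefficients that depend on the weights and may vanish. In [CSWX] it saves one unit at each step of the induction.

The new point is that these coefficients can always be made nonzero. We treat the output of the operator as one more argument, on the same footing as the inputs. The weights then satisfy a linear identity, which produces an argument at which all the coefficients have negative real part. Working at that argument, we remove two of $s$ variables at a cost of at most $3s-3$ in degree. In [CSWX], removing two variables costs $4s-6$.

### 4. The result

We prove that
$$N(m)\le\left\lceil \tfrac34m^2\right\rceil .$$
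This is smaller than the previous bound by $\lfloor (m-2)^2/4\rfloor$, so it is new for every $m\ge4$.

| $m$ | 2 | 3 | 4 | 5 | 6 | 10 | 20 |
|---|---|---|---|---|---|---|---|
| operators of §1 | 3 | 6 | 10 | 15 | 21 | 55 | 210 |
| this paper | 3 | 7 | 12 | 19 | 27 | 75 | 300 |
| [CSWX] | 3 | 7 | 13 | 21 | 31 | 91 | 381 |

The proof occupies §§2–5 and is self-contained. In §6 we restate the problem in terms of cones through lattice points. In §7 we deduce a bound on manifolds of any dimension.

### 5. On open problems

We do not determine $N(m)$. We know of no operator of order greater than $m(m+1)/2$, and it is natural to ask whether $N(m)=m(m+1)/2$. The weaker statement $N(m)=(\frac12+o(1))m^2$ also remains open.

## 1. Operators of high order

For $f=1$, invariance says that the coefficients $c_a$ are constant. For $f=x$, it then says that $c_a=0$ unless
$$|a|=d:=\mu-\lambda_1-\dots-\lambda_m. \tag{1}$$
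So an invariant operator is determined by its *symbol* $P(\xi)=\sum c_a\xi^a$, a homogeneous polynomial of degree $d$.

The following operators are known; see [FF]. The *Wronskian*
$$W:F_\lambda^{\otimes m}\to F_{m\lambda+m(m-1)/2},\qquad W(g_1,\dots,g_m)=\det\big(g_j^{(i-1)}\big),$$
is invariant for every $\lambda$. Taking $\lambda=1$ and substituting differentials of functions gives an operator
$$(g_1,\dots,g_m)\mapsto W(g_1',\dots,g_m')$$
of order $m(m+1)/2$.

Another operator of order $d=m(m+1)/2$ has the symbol
$$\prod_{0\le i<j\le m}(\xi_i-\xi_j),\qquad\text{where }\ \xi_0=-\xi_1-\dots-\xi_m, \tag{2}$$
and all input weights equal to $-(d-1)/(m+1)$. For $m=2$ it is Grozman's operator
$$F_{-2/3}\otimes F_{-2/3}\to F_{5/3},\qquad (g_1,g_2)\mapsto 2g_1'''g_2+3g_1''g_2'-3g_1'g_2''-2g_1g_2''' .$$
The invariance of $W$ and of (2) is verified in §6.

**1.1. Theorem.** *Let $m\ge1$ and $\lambda_1,\dots,\lambda_m,\mu\in\mathbb C$. Every nonzero invariant differential operator $F_{\lambda_1}\otimes\dots\otimes F_{\lambda_m}\to F_\mu$ has order at most $\lceil 3m^2/4\rceil$.*

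## 2. The beginning of the proof

Identify a tensor $g_1\otimes\dots\otimes g_m$ of polynomial densities with the polynomial $g_1(y_1)\cdots g_m(y_m)$. The field $x^{k+1}\partial$ then acts on $\mathbb C[y_1,\dots,y_m]$ by
$$e_k=\sum_{i=1}^m\Big(y_i^{k+1}\frac{\partial}{\partial y_i}+(k+1)\lambda_iy_i^k\Big).$$
We say that a linear functional on a graded space has *degree $d$* if it vanishes on all homogeneous components of other degrees.

Let $B$ have constant coefficients and satisfy (1), and set $\varphi(h)=B(h)(0)$. This functional has degree $d$ and determines $B$. Since $B$ commutes with translations, it suffices to check invariance at the origin. For $k\ge1$, every density in the image of $L_{x^{k+1}}$ vanishes there. Hence $B$ is invariant if and only if
$$\varphi\circ e_k=0\qquad\text{for all }k\ge1. \tag{3}$$

In (3) the origin plays a special role. We now rewrite the condition so that it does not.

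A *weighted graph* $(I,\lambda,b)$ consists of a nonempty finite set $I$, numbers $\lambda_i\in\mathbb C$ for $i\in I$, and integers $b_{ij}=b_{ji}\ge0$ for distinct $i,j\in I$.

Let $A_I\subset\mathbb C[x_i: i\in I]$ be the graded ring of polynomials invariant under simultaneous translation of all the variables. It is generated by the differences $x_{ij}=x_i-x_j$. A *test polynomial* is a polynomial $F$ in $t$ and the $x_i$ that is invariant under simultaneous translation of $t$ and all the $x_i$. Put
$$R(F)=\sum_{i\in I}\Big(\frac{\partial F}{\partial x_i}+\lambda_i\frac{\partial F}{\partial t}\Big)\Big|_{t=x_i}+\sum_{\{i,j\}}b_{ij}\,\frac{F|_{t=x_i}-F|_{t=x_j}}{x_i-x_j}. \tag{4}$$
The derivatives are taken before the substitution, and the second sum is over unordered pairs. The result is a translation-invariant polynomial, so $R(F)\in A_I$.

A *singular functional of degree $d$* on the graph is a nonzero functional $\varphi$ of degree $d$ on $A_I$ such that $\varphi(R(F))=0$ for every test polynomial $F$.

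**2.1. Lemma.** *A nonzero invariant $m$-linear operator of order $d$ gives a singular functional of degree $d$ on a weighted graph with $m+1$ vertices.*

*Proof.* Take $I=\{0,1,\dots,m\}$, the given weights $\lambda_1,\dots,\lambda_m$, and
$$\lambda_0=1-\mu,\qquad b_{ij}=0 .$$
Identify $A_I$ with $\mathbb C[y_1,\dots,y_m]$ by $y_i=x_i-x_0$, and let $\varphi$ be as in (3). The test polynomials are spanned by $F=(t-x_0)^{k+1}h$, where $k\ge-1$ and $h\in A_I$ is homogeneous.

- If $k\ge1$, the term $i=0$ in (4) vanishes and $R(F)=e_kh$. This is killed by $\varphi$.
- If $k=0$, then $R(F)=(\deg h-1+\lambda_0+\dots+\lambda_m)h$, which equals $(\deg h-d)h$ by (1). This is killed by $\varphi$, since $\varphi$ has degree $d$.
- If $k=-1$, then $R(F)=\sum_{i\in I}\partial h/\partial x_i=0$. ∎

**2.2. Lemma** (On the negative vertex). *If a weighted graph has a singular functional of degree $d$, then*
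$$\sum_{i\in I}\Big(2\lambda_i+\sum_{j\ne i}b_{ij}\Big)=2-2d. \tag{5}$$
*If $d\ge2$, there is a vertex $i$ such that*
$$\lambda_i\ne1\qquad\text{and}\qquad 2\lambda_i+b_{ij}\ne0\quad\text{for all }j\ne i. \tag{6}$$

*Proof.* Choose $h$ homogeneous of degree $d$ with $\varphi(h)\ne0$, and any vertex $p$. Translation invariance and Euler's identity give $\sum_i(x_i-x_p)\,\partial h/\partial x_i=d\,h$. Hence
$$R\big((t-x_p)h\big)=\Big(d-1+\sum_i\lambda_i+\sum_{\{i,j\}}b_{ij}\Big)h .$$
Applying $\varphi$ gives (5).

If $d\ge2$, some summand of (5) has negative real part. All $b_{ij}$ are nonnegative, so for this $i$ the numbers $\lambda_i$ and $2\lambda_i+b_{ij}$ also have negative real parts. This gives (6). ∎

## 3. Two operations on singular functionals

For $u\in A_I$, define the functional $u\varphi$ by $(u\varphi)(h)=\varphi(uh)$.

**3.1. Lemma.** *Let $\varphi$ be a singular functional of degree $d$ on $(I,\lambda,b)$, and let $i\ne j$ be vertices.*

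1. *If $x_{ij}\varphi\ne0$, then $x_{ij}\varphi$ is a singular functional of degree $d-1$ on the graph in which $b_{ij}$ is increased by $1$.*
2. *If $x_{ij}\varphi=0$, then $\varphi$ descends to $A_I/(x_{ij})=A_{I\setminus\{j\}}$. There it is a singular functional of degree $d$ for the data*
$$\lambda_i'=\lambda_i+\lambda_j+b_{ij},\qquad b'_{ik}=b_{ik}+b_{jk}\quad(k\ne i,j),$$
*with the other weights and multiplicities unchanged.*

*Proof.* In each case, let $R'$ be the map (4) for the new graph.

1) By the Leibniz rule,
$$R(x_{ij}F)=x_{ij}R(F)+F|_{t=x_i}-F|_{t=x_j}=x_{ij}R'(F).$$
Hence $x_{ij}\varphi$ kills $R'(F)$.

2) Let $F$ be a test polynomial not involving $x_j$, and set $x_j=x_i$ in $R(F)$.

- The term of the vertex $j$ becomes $\lambda_j\,\partial F/\partial t|_{t=x_i}$.
- The term of the pair $\{i,j\}$ becomes $b_{ij}\,\partial F/\partial t|_{t=x_i}$.
- The divided difference for $\{j,k\}$ becomes the one for $\{i,k\}$.

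Thus $R(F)\equiv R'(F)$ modulo $x_{ij}$, and the descended functional kills $R'(F)$. ∎

Both operations keep the multiplicities nonnegative, so Lemma 2.2 remains available after applying them.

Now let $|I|=s+1$ and fix a vertex $i$. Number the other vertices $1,\dots,s$ and put $z_k=x_i-x_k$. Then $A_I=\mathbb C[z_1,\dots,z_s]$.

**3.2. Corollary.** *Let $\varphi$ be singular of degree $d$, and let $K\ge1$. Let $a\in\{0,\dots,K\}^s$ be maximal, in the coordinatewise order, among the vectors with $z^a\varphi\ne0$. If exactly $r$ coordinates of $a$ are less than $K$, then some weighted graph with $s+1-r$ vertices has a singular functional of degree $d-|a|$.*

*Proof.* Apply Lemma 3.1(1) once for each linear factor of $z^a$. The intermediate functionals are nonzero because $z^a\varphi\ne0$. So $\psi=z^a\varphi$ is singular of degree $d-|a|$.

By maximality, $z_k\psi=0$ whenever $a_k<K$. Merge these $r$ vertices into $i$ one at a time by Lemma 3.1(2). After each merger, the remaining equalities $z_k\psi=0$ still hold for the descended functional. ∎

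## 4. Relations at a negative vertex

We keep the notation $z_1,\dots,z_s$, with $s\ge1$.

**4.1. Lemma.** *Let $\varphi$ be singular, and suppose that the vertex $i$ satisfies* (6). *Then*
$$z_1^2\cdots z_s^2\,\varphi=0, \tag{7}$$
$$\Big(z_j\prod_{k\ne j}z_k^3\Big)\varphi=0\qquad\text{for }j=1,\dots,s. \tag{8}$$

*Proof.* Put
$$Q=\prod_{k=1}^s(t-x_k)^2,\qquad Z=Q|_{t=x_i}=z_1^2\cdots z_s^2 .$$
A multiple of $Q$ vanishes at $t=x_k$ together with all its first derivatives, for $k=1,\dots,s$. So for such a test polynomial, only the vertex $i$ and the pairs $\{i,k\}$ contribute to (4).

Let $h\in A_I$. For $F=(t-x_i)Qh$ we have, at $t=x_i$,
$$F=0,\qquad \frac{\partial F}{\partial t}=Zh,\qquad \frac{\partial F}{\partial x_i}=-Zh .$$
Hence $R(F)=(\lambda_i-1)Zh$. Since $\lambda_i\ne1$, this proves (7).

For $F=Qh$ we have, at $t=x_i$,
$$F=Zh,\qquad \frac{\partial F}{\partial t}=2\sum_k\frac{Z}{z_k}\,h,\qquad \frac{\partial F}{\partial x_i}=Z\,\frac{\partial h}{\partial x_i}.$$
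Hence
$$R(F)=Z\,\frac{\partial h}{\partial x_i}+\sum_{k=1}^s(2\lambda_i+b_{ik})\,\frac{Z}{z_k}\,h .$$

Fix $j$ and take $h=u\prod_{k\ne j}z_k$ with $u\in A_I$ arbitrary. Every term on the right except the one with $k=j$ is then divisible by $Z$, and is killed by $\varphi$ in view of (7). Therefore
$$(2\lambda_i+b_{ij})\;\varphi\Big(u\,z_j\prod_{k\ne j}z_k^3\Big)=0 .$$
The scalar is nonzero by (6). This proves (8). ∎

## 5. The end of the proof

Put $T(s)=\lceil 3s^2/4\rceil$. This function is increasing, $T(0)=0$ and $T(1)=1$. Moreover,
$$T(s)\ge T(s-1)+s-1\quad(s\ge1),\qquad T(s)=T(s-2)+3s-3\quad(s\ge2). \tag{9}$$
These follow from $\frac34s^2-\frac34(s-1)^2\ge s-1$ and $\frac34s^2-\frac34(s-2)^2=3s-3$.

By Lemma 2.1, Theorem 1.1 is a consequence of the next statement.

**5.1. Statement.** *A singular functional on a weighted graph with $s+1$ vertices has degree at most $T(s)$.*

*Proof.* We use induction on $s$, for all weighted graphs at once. If $s=0$, then $A_I=\mathbb C$ and the degree is $0$.

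Let $s\ge1$, and let $\varphi$ be singular of degree $d$. Since $T(s)\ge1$, we may assume $d\ge2$. By Lemma 2.2 there is a vertex $i$ satisfying (6). Use the coordinates $z_1,\dots,z_s$ at this vertex. There are two cases.

**a) $z_1\cdots z_s\,\varphi=0$.** Apply Corollary 3.2 with $K=1$. A maximal vector $a$ exists because $\varphi\ne0$, and it is not $(1,\dots,1)$. So $r\ge1$ and $|a|\le s-1$. By induction and (9),
$$d\le |a|+T(s-r)\le s-1+T(s-1)\le T(s).$$

**b) $z_1\cdots z_s\,\varphi\ne0$.** Apply Corollary 3.2 with $K=3$, choosing the maximal vector $a$ so that $a\ge(1,\dots,1)$.

By (7), some coordinate $a_j$ is less than $2$, so $a_j=1$. By (8), there is an index $k\ne j$ with $a_k\le2$. Thus $s\ge r\ge2$, and
$$|a|\le1+2+3(s-2)=3s-3 .$$
By induction and (9),
$$d\le|a|+T(s-r)\le 3s-3+T(s-2)=T(s).\qquad∎$$

Theorem 1.1 is proved.

## 6. Operators and cones

Write $\lambda=(\lambda_1,\dots,\lambda_m)$, and let
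$$\Sigma_d=\{a\in\mathbb Z_{\ge0}^m:\ |a|\le d-1\}$$
be the set of lattice points of the simplex with edge $d-1$.

**6.1. Statement.** *A homogeneous polynomial $P$ of degree $d\ge1$ is the symbol of an invariant operator with input weights $\lambda$ if and only if*
$$P(\lambda+a)=0\qquad\text{for all }a\in\Sigma_d .$$

*Proof.* We work in $\mathbb C[[y_1,\dots,y_m]]$ modulo terms of degree greater than $d$. Let $\varphi$ be the functional of the operator with symbol $P$, so that $\varphi(e^{\xi\cdot y})=P(\xi)$.

The change of coordinate $x\mapsto1-e^{-x}$ acts on the tensor product of densities by
$$(Uh)(y)=e^{-\lambda\cdot y}\,h(1-e^{-y_1},\dots,1-e^{-y_m}).$$
The operator $U-1$ raises degree, so $\varphi\circ(U-1)$ vanishes in degree $d$. The polynomials of degree less than $d$ are killed by $\varphi$. They are spanned by $\prod_i(1-y_i)^{a_i}$ with $a\in\Sigma_d$, and $U$ sends this product to $e^{-(\lambda+a)\cdot y}$. Since $P$ is homogeneous, the stated vanishing is therefore equivalent to $\varphi\circ(U-1)=0$.

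The series $1-e^{-x}$ is the time-one flow of a formal vector field $(f_2x^2+f_3x^3+\cdots)\partial$, whose coefficients are found recursively. This flow begins $x+f_2x^2+(f_3+f_2^2)x^3$, so
$$f_2=-\tfrac12,\qquad f_3=-\tfrac1{12}.$$
Thus $U=\exp E$, where $E=\sum_{k\ge1}f_{k+1}e_k$ is nilpotent. The operators $U-1$ and $E$ differ by an invertible factor commuting with $E$. So $\varphi\circ(U-1)=0$ is equivalent to $\varphi\circ E=0$.

The functionals $\varphi\circ e_k$ have different degrees. Hence $\varphi\circ E=0$ implies $\varphi\circ e_1=\varphi\circ e_2=0$. Since $[e_1,e_k]=(k-1)e_{k+1}$, this implies (3). Conversely, (3) implies $\varphi\circ E=0$. ∎

The operators of §1 now come from the pigeonhole principle.

- The symbol of $W$ is $\prod_{i<j}(\xi_j-\xi_i)$. It vanishes on $\lambda+\Sigma_d$ because $m$ nonnegative integers with sum less than $m(m-1)/2$ cannot all be distinct.
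- For (2), let $\ell=-(d-1)/(m+1)$ be the common weight and put $a_0=d-1-|a|$. At $\xi=\lambda+a$ we have $\xi_i=\ell+a_i$ for all $i=0,\dots,m$. The nonnegative integers $a_0,\dots,a_m$ have sum $m(m+1)/2-1$, so two of them coincide.

For $m=2$, the set $\Sigma_3$ consists of the vertices of a triangle and the midpoints of its sides. The three medians cover these points and meet at $(\frac23,\frac23)$. This accounts for the weights $-\frac23$ of Grozman's operator.

**6.2. Corollary.** *Let $v\in\mathbb C^m$, and let $P\ne0$ be homogeneous of degree $d\ge1$. If the cone $\{\xi: P(\xi-v)=0\}$ contains $\Sigma_d$, then $d\le\lceil3m^2/4\rceil$. In particular, this bound holds if $\Sigma_d$ is covered by $d$ affine hyperplanes with a common point.*

*Proof.* Apply Statement 6.1 with $\lambda=-v$, and then Theorem 1.1. ∎

## 7. The case of $n$ variables

We pass to higher dimensions by restricting to one coordinate at a time, as Grozman does for bilinear operators in the last section of [G].

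**7.1. Corollary.** *On an $n$-dimensional manifold, let $B$ be an $m$-linear differential operator between spaces of tensor fields, possibly twisted by densities, that commutes with all Lie derivatives. In any local coordinates, each term of $B$ contains at most $\lceil3m^2/4\rceil$ differentiations with respect to each coordinate. In particular, the order of $B$ is at most $n\lceil3m^2/4\rceil$.*

*Proof.* Center the coordinates $x^1,\dots,x^n$ at an arbitrary point, and consider the fields $f(x^1)\,\partial/\partial x^1$. Under these fields, each space of polynomial inputs is a direct sum of modules $F_\lambda$. There is one summand for each monomial in $x^2,\dots,x^n$ and each coordinate basis tensor.

Choose one summand for each argument and one component of the output. Evaluating this component at the origin gives a functional on $F_{\lambda_1}\otimes\dots\otimes F_{\lambda_m}$. It satisfies (3), because the Lie derivative of a tensor along a field with zero $1$-jet at the origin vanishes there. Each homogeneous component of the functional also satisfies (3).

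By §2 and Theorem 1.1, the components of degree greater than $\lceil3m^2/4\rceil$ are zero. Up to factorials, the values of these functionals on monomials are the coefficients of $B$ at the origin. This proves the assertion for $x^1$, and the other coordinates are treated in the same way. ∎

## References

[B] S. Bouarroudj, *Ternary invariant differential operators acting on spaces of weighted densities*, Theoret. and Math. Phys. 158 (2009).

[CSWX] H. Chen, Y. Su, H. Wu, Y. Xiao, *Conformal tensor products, diagonal jets and one-sided Schur–Weyl-type duality*, arXiv:2612.48643.

[D] V. Dotsenko, *Twisted logarithmic de Rham complexes and the rational hit conjecture*, arXiv:2610.26028.

[FF] B. L. Feigin, D. B. Fuchs, *Invariant skew-symmetric differential operators on the line and Verma modules over the Virasoro algebra*, Funct. Anal. Appl. 16 (1982).

[FKK] B. Feigin, A. Kanel-Belov, A. Khoroshkin, *On finite dimension of homology of subalgebras of vector fields*, arXiv preprint (2022).

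[G] P. Grozman, *Invariant bilinear differential operators*, Commun. Math. 30, no. 3, doi:10.46298/cm.9341.

[K] A. A. Kirillov, *Invariant operators on geometric quantities*, J. Soviet Math. 18 (1982).

[R] A. N. Rudakov, *Irreducible representations of infinite-dimensional Lie algebras of Cartan type*, Math. USSR Izv. 8 (1974).
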